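\documentclass[a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rn}{\mathbb{R}^n}
\renewcommand{\O}{\Omega}
\newcommand{\Od}{\Omega_\delta}
\newcommand{\Wd}{\omega_\delta}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\G}{\ddot{\mathcal{G}}_\delta}
\newcommand{\D}{\mathcal{D}_\delta}
\newcommand{\q}{\ddot{q}}
\newcommand{\p}{\ddot{p}}
\newcommand{\Qa}{\mathbb{Q}^a_\delta}
\newcommand{\Qx}{\overline{\mathbb{Q}}_\delta}
\newcommand{\Qxa}{\overline{\mathbb{Q}}{}^a_\delta}
\newcommand{\Wa}{\mathbb{W}^a_\delta}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\ploc}{p^*_{\mathrm{loc}}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}

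\title{Nonlocal basis pursuit revisited: Short proofs of the\\ vanishing material and vanishing horizon limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evgrafov and Bellido showed that nonlocal optimal design of a conductor turns into a basis pursuit problem for antisymmetric two-point fluxes when the amount of material tends to zero. They also showed that, once antisymmetry is dropped, the dual of this problem $\Gamma$-converges to its local counterpart when the interaction horizon tends to zero.

We give short, self-contained proofs of both theorems under the original hypotheses. The first rests on Littlewood's $4/3$ inequality and one application of the Hahn--Banach theorem, and the second on one explicit test flux. The proofs yield somewhat more. Optimal fluxes converge weakly, and not only in the biting sense, and the local limit is the same whether or not antisymmetry is imposed.
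\end{abstract}

\noindent\textbf{Keywords:} nonlocal optimal design, mixed norms, Littlewood's inequality, duality, $\Gamma$-convergence.

\noindent\textbf{MSC2010 classification:} 49J21, 49J45, 80M50.

\section{Introduction}

Fix a bounded Lipschitz domain $\O\subset\Rn$, $n\ge2$, and a heat source $f\in L^2(\O)$, and write $\ell(u)=\int_\O fu\dd x$. The best way of placing a very small amount of conductive material in $\O$ is governed by the problem
\begin{equation}\label{eq:loc}
\ploc=\inf\Big\{\,|q|(\cl\O)\ \Big|\ q\in\mathcal M(\cl\O;\Rn),\ \int_{\cl\O}\nabla v\cdot\mathrm dq=-\ell(v)\ \ \forall v\in C^1_0(\cl\O)\Big\},
\end{equation}
see for example~\cite{BB}. Here the flux $q$ is a vector measure, and $C^1_0(\cl\O)$ consists of the $C^1$ functions vanishing on $\partial\O$.

Evgrafov and Bellido~\cite{EB} found a nonlocal analogue of~\eqref{eq:loc}, in which a mixed norm $L^{1,2}$ is minimized over antisymmetric two-point fluxes. They single out two main results. By~\cite[Theorem~4.8]{EB}, the optimal fluxes for a material fraction $\gamma$ accumulate, in the biting sense, at solutions of this problem as $\gamma\searrow0$. By~\cite[Theorem~5.3]{EB}, the dual of the problem without antisymmetry $\Gamma$-converges to the dual of~\eqref{eq:loc} as the horizon $\delta\searrow0$. We know of no other proofs of these theorems. The later studies~\cite{SE,E} concern different problems: a nonlinear law with a fixed amount of material, and a model in which each bond has a conductivity of its own.

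Our objective is to prove both theorems more simply. In~\cite{EB} the first is obtained from the vector-valued biting lemma~\cite{BM}, a description of the adjoints of two divergence operators, and $\Gamma$-convergence of the Fenchel duals of Tikhonov regularizations. We use instead that antisymmetric fluxes lie in the reflexive space $L^{4/3}$, and that a single optimal temperature bounds the norms of all admissible fluxes from below. The second theorem is obtained in~\cite{EB} from the results of Bourgain, Brezis and Mironescu~\cite{BBM} and Ponce~\cite{P}, their extension to the norms $L^{p,2}$, a passage $p\to\infty$, and an approximation theorem from~\cite{DM}. We use instead two Taylor expansions. No result of~\cite{EB} is assumed, and only textbook analysis is taken for granted.

Three ideas are retained from~\cite{EB}: that antisymmetry is the source of compactness, the two-sided estimate~\eqref{eq:sandwich}, and the Taylor estimate for recovery sequences. Other borrowed ideas are credited where they appear.

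The paper is organized as follows. Section~\ref{sec:statement} states the problems and collects elementary estimates. Section~\ref{sec:material} treats $\gamma\searrow0$, its main result being Theorem~\ref{thm:material}. Section~\ref{sec:horizon} treats $\delta\searrow0$, its main result being Theorem~\ref{thm:horizon}. The latter also shows that the optimal values of the antisymmetric problems tend to $\ploc$, a question left open in~\cite[Section~5]{EB}.

\section{Statement of the nonlocal problems}\label{sec:statement}

\subsection{Optimal design with a positive amount of material}

Let $\Od=\O+B(0,\delta)$. The kernel $\Wd\ge0$ is any radial function which vanishes outside $B(0,\delta)$ and satisfies $\int|z|^2\Wd^2(z)\dd z=n$. This is the normalization of~\cite{EB}, where $K_{2,n}=1/n$. By radial symmetry,
\begin{equation}\label{eq:moment}
\int_{\Rn}z\otimes z\;\Wd^2(z)\dd z=\mathrm{Id}.
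\end{equation}
Functions are extended by zero outside their domains, and $\|\cdot\|_r$ denotes the $L^r$ norm. For two-point functions we put
\[
|\q|_2(x)=\|\q(x,\cdot)\|_2,\qquad \|\q\|_{r,2}=\big\||\q|_2\big\|_r,\qquad \langle\q,\p\rangle=\iint\q\,\p\dd x'\dd x .
\]
The corresponding spaces over $\Od\times\Od$ are $L^{r,2}=L^r(\Od;L^2(\Od))$, and the dual of $L^{1,2}$ is $L^{\infty,2}$. The index $a$ indicates antisymmetry, $\q(x,x')=-\q(x',x)$. Note that $\|\q\|_{1,2}\le|\Od|^{1/2}\|\q\|_2$ on $L^{1,2}$.

The nonlocal gradient is $\G u(x,x')=[u(x)-u(x')]\Wd(x-x')$. For $u\in L^2(\O)$ it vanishes outside $\Od\times\Od$. Let $\mathbb U_\delta=\{u\in L^2(\O)\mid\|\G u\|_2<\infty\}$, a space containing $C_c^\infty(\O)$. For $\q\in L^2(\Od\times\Od)$ and $g\in L^2(\O)$, the equation $\D\q=g$ means that
\[
\langle\q,\G v\rangle=-(g,v)_{L^2(\O)}\qquad\forall v\in\mathbb U_\delta .
\]
We denote the set of its antisymmetric solutions by $\Qa(g)$.

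Fix an upper bound $\overline\kappa>0$ on the conductivity. The rescaled design problem of~\cite{EB} with material fraction $\gamma>0$ reads
\begin{equation}\label{eq:design}
\hat p^*_{\delta,\gamma}=\inf_{\q\in\Qa(f)}i^\gamma_\delta(\q),\qquad
i^\gamma_\delta(\q)=\inf\Big\{\frac12\int_{\Od}\frac{|\q|_2^2}{\kappa}\dd x\ \Big|\ 0\le\kappa\le\frac{\overline\kappa}{\gamma},\ \int_{\Od}\kappa\dd x\le|\Od|\Big\},
\end{equation}
with the convention $0/0=0$.

\subsection{The limiting problems}

As in~\cite{EB}, let $\Qx(f)$ be the set of $L^{1,2}$-limits of sequences $\q_k\in L^2(\Od\times\Od)$ with $\D\q_k\to f$ in $L^2(\O)$, and let $\Qxa(f)=\Qx(f)\cap L^{1,2}_a$. Both sets are convex and closed in $L^{1,2}$. The nonlocal basis pursuit problem is
\begin{equation}\label{eq:bp}
p^*_{\delta,a}=\inf_{\q\in\Qxa(f)}\|\q\|_{1,2},
\end{equation}
and $p^*_\delta$ denotes the same infimum over $\Qx(f)$. Since $\G v\in L^{\infty,2}$ for Lipschitz $v$, every $\q\in\Qx(f)$ satisfies
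\begin{equation}\label{eq:weak}
\langle\q,\G v\rangle=-\ell(v)\qquad\forall v\in C_c^\infty(\O).
\end{equation}
If $\Wa(f)$ is the set of all $\q\in L^{1,2}_a$ satisfying~\eqref{eq:weak}, we thus have
\begin{equation}\label{eq:chain}
\Qa(f)\subset\Qxa(f)\subset\Wa(f).
\end{equation}

To state the dual problems we define, for $u\in L^2(\Rn)$,
\[
[u]_\delta=\sup\big\{\,\langle|\q|,|\G u|\rangle\ \big|\ \q\text{ antisymmetric on }\Rn\times\Rn,\ \|\q\|_{1,2}\le1\,\big\}\in[0,\infty],
\]
and introduce three sets of temperatures:
\begin{align*}
K_\delta&=\{u\in L^2(\O)\mid\|\G u\|_{\infty,2}\le1\},\qquad K_{\delta,a}=\{u\in L^2(\O)\mid[u]_\delta\le1\},\\
K_0&=\{u\mid u\text{ is $1$-Lipschitz on $\Rn$ and vanishes outside }\O\}.
\end{align*}
H\"older's inequality gives $[u]_\delta\le\|\G u\|_{\infty,2}$, so $K_\delta\subset K_{\delta,a}$. Let $\ind_K$ equal $0$ on $K$ and $+\infty$ elsewhere. The nonlocal and local problems in~\cite[Theorem~5.3]{EB} consist in minimizing $\ind_{K_\delta}-\ell$ and $\ind_{K_0}-\ell$ over $L^2(\O)$. We put $d^*_\delta=\sup_{K_\delta}\ell$.

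\subsection{Truncation and the Poincar\'e inequality}

Given an antisymmetric $\q$ on $\Od\times\Od$, let $T_k\q$ equal $\q$ where $|\q(x,x')|\le k$ and $\Wd(x-x')\le k$, and zero elsewhere. It is antisymmetric, and both $T_k\q$ and $\Wd T_k\q$ are bounded. By Fubini's theorem, $\D T_k\q$ is the bounded function $-2\int T_k\q(x,x')\Wd(x-x')\dd x'$, and
\begin{equation}\label{eq:trunc}
\langle T_k\q,\G u\rangle=-(\D T_k\q,u)_{L^2(\O)}\qquad\text{for every }u\in L^2(\O).
\end{equation}
If $\q\in L^{1,2}_a$, then $T_k\q\to\q$ in $L^{1,2}$ by dominated convergence.

\begin{proposition}\label{prop:poincare}
Let $c_\delta=\diam\O+\delta$. Every $u\in L^2(\O)$ satisfies
\[
\|u\|_2\le c_\delta\|\G u\|_2\qquad\text{and}\qquad\|\G u\|_2\le|\Od|^{1/2}[u]_\delta .
\]
For every $g\in L^2(\O)$ there is $\q\in\Qa(g)$ with $\|\q\|_2\le c_\delta\|g\|_2$.
\end{proposition}
\begin{proof}
We use the standard telescoping argument. For $0<|z|<\delta$ pick an integer $N$ with $\diam\O<N|z|\le c_\delta$. Then $u$ and $u(\cdot+Nz)$ have disjoint supports, so
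\[
|z|\,\|u\|_2\le|z|\,\|u-u(\cdot+Nz)\|_2\le c_\delta\|u-u(\cdot+z)\|_2 .
\]
Squaring and integrating against $\Wd^2(z)$ gives the first inequality. For the second, let $k\to\infty$ after cancelling one factor in $\|T_k\G u\|_2^2\le[u]_\delta|\Od|^{1/2}\|T_k\G u\|_2$.

The operator $\G$ is closed, as one sees by passing to a.e.\ convergent subsequences. Hence $\langle\G\cdot,\G\cdot\rangle$ makes $\mathbb U_\delta$ a Hilbert space, on which the functional $(g,\cdot)_{L^2(\O)}$ has norm at most $c_\delta$. If $w$ is its Riesz representative, take $\q=-\G w$.
\end{proof}

\section{Analysis of the vanishing material limit}\label{sec:material}

Throughout this section $\delta>0$ is fixed.

\subsection{Compactness of antisymmetric fluxes}

The estimate~\eqref{eq:littlewood} below is the mixed norm inequality behind Littlewood's $4/3$ theorem~\cite{L}, with its classical proof.

\begin{proposition}\label{prop:compact}
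Every bounded sequence in $L^{1,2}_a$ has a subsequence $\q_k$ which converges weakly in $L^{4/3}(\Od\times\Od)$ to some $\q\in L^{1,2}_a$. Moreover:
\begin{enumerate}
\item $\int_E|\q|_2\le\liminf_k\int_E|\q_k|_2$ for every measurable $E\subset\Od$;
\item $\langle\q_k,\G v\rangle\to\langle\q,\G v\rangle$ for every $v\in C_c^\infty(\O)$;
\item if $\|\q_k\|_{1,2}\to\|\q\|_{1,2}$, then $\q_k\rightharpoonup\q$ weakly in $L^{1,2}$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $\p\in L^{1,2}_a$ let $b(x)=\int|\p(x,x')|\dd x'=\int|\p(x',x)|\dd x'$. Minkowski's inequality, applied to the last integral, gives $\|b\|_2\le\|\p\|_{1,2}$. H\"older's inequality, first in $x'$ and then in $x$, now gives
\begin{equation}\label{eq:littlewood}
\iint|\p|^{4/3}\le\int|\p|_2^{2/3}\,b^{2/3}\dd x\le\|\p\|_{1,2}^{2/3}\|b\|_2^{2/3}\le\|\p\|_{1,2}^{4/3}.
\end{equation}
Since $L^{4/3}$ is reflexive, a subsequence has a weak limit $\q$, which is antisymmetric.

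1. The functional $\p\mapsto\int_E|\p|_2$ is convex, and it is lower semicontinuous on $L^{4/3}$ by Fatou's lemma. It is therefore weakly lower semicontinuous. In particular $\q\in L^{1,2}_a$.

2. The set $Y=\{\p\in L^{\infty,2}\mid\langle\q_k-\q,\p\rangle\to0\}$ is closed in $L^{\infty,2}$ and contains all bounded functions. The function $\G v$ is bounded on $\{\Wd(x-x')\le j\}$. Its remaining part has $L^{\infty,2}$ norm at most $\|\nabla v\|_\infty(\int_{\{\Wd>j\}}|z|^2\Wd^2\dd z)^{1/2}$, which tends to zero as $j\to\infty$. Thus $\G v\in Y$.

3. Let $\|\p\|_{\infty,2}\le1$ and $\epsilon>0$. As $j\to\infty$ we have $|\p\,\chi_{\{|\p|>j\}}|_2\to0$ a.e.\ in $\Od$. By Egorov's theorem the convergence is uniform outside a set $E$ with $\int_E|\q|_2<\epsilon$, so that $\p\,\chi_{\{x\notin E\}}\in Y$. Point~1 for $\Od\setminus E$ and the convergence of the norms give $\limsup_k\int_E|\q_k|_2\le\int_E|\q|_2$. Hence $\limsup_k|\langle\q_k-\q,\p\rangle|\le2\epsilon$.
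\end{proof}

\subsection{Optimal temperatures for~\eqref{eq:bp}}

We need to know that the infimum of $\|\cdot\|_{1,2}$ is the same over the three sets in~\eqref{eq:chain}. The first step is to admit more test functions in~\eqref{eq:weak}. As is usual in density proofs, see~\cite{FSV}, we translate and mollify. Taking the minimum of the translates makes a partition of unity unnecessary.

\begin{proposition}\label{prop:parts}
If $\q\in\Wa(f)$, $u\in L^2(\O)$ and $[u]_\delta<\infty$, then $\langle\q,\G u\rangle=-\ell(u)$.
\end{proposition}
\begin{proof}
Since $|\G u^\pm|\le|\G u|$, we may assume $u\ge0$. Cover $\partial\O$ by finitely many charts in which $\O$ is a subgraph, let $e_1,\dots,e_N$ be their upward directions, and let $e_0=0$. For all small $\epsilon>0$, each $x\in\partial\O$ satisfies $x+\epsilon e_i\notin\cl\O$ for some $i$. Consequently the function
\[
u_\epsilon=\min_{0\le i\le N}u(\cdot+\epsilon e_i)
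\]
vanishes outside $\bigcap_i(\cl\O-\epsilon e_i)$, which is a compact subset of $\O$. We also have
\[
|u_\epsilon-u|\le\sum_i|u(\cdot+\epsilon e_i)-u|,\qquad|\G u_\epsilon|\le\sum_i\big|\G[u(\cdot+\epsilon e_i)]\big| .
\]
As $[\,\cdot\,]_\delta$ is translation invariant, it follows that $u_\epsilon\to u$ in $L^2$ and $[u_\epsilon]_\delta\le(N+1)[u]_\delta$. By the same invariance and Tonelli's theorem, mollification does not increase $[\,\cdot\,]_\delta$. So there are $v_j\in C_c^\infty(\O)$ with $v_j\to u$ in $L^2$ and $[v_j]_\delta\le(N+1)[u]_\delta$. By~\eqref{eq:trunc},
\[
|\langle\q,\G(u-v_j)\rangle|\le\|\D T_k\q\|_2\,\|u-v_j\|_2+(N+2)[u]_\delta\,\|\q-T_k\q\|_{1,2}.
\]
Letting $j\to\infty$ and then $k\to\infty$, we get $\langle\q,\G u\rangle=\lim_j\langle\q,\G v_j\rangle=-\lim_j\ell(v_j)=-\ell(u)$.
\end{proof}

\begin{proposition}\label{prop:duality}
The infimum of $\|\cdot\|_{1,2}$ over each of the sets in~\eqref{eq:chain} equals $p^*_{\delta,a}$, and $p^*_{\delta,a}=\max_{K_{\delta,a}}\ell<\infty$.
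\end{proposition}
\begin{proof}
Put $m(g)=\inf_{\q\in\Qa(g)}\|\q\|_{1,2}$. By Proposition~\ref{prop:parts} and~\eqref{eq:chain},
\[
\ell(u)\le\inf_{\q\in\Wa(f)}\|\q\|_{1,2}\le p^*_{\delta,a}\le m(f)\qquad\forall u\in K_{\delta,a}.
\]
By Proposition~\ref{prop:poincare}, $m$ is a continuous seminorm on $L^2(\O)$. The Hahn--Banach theorem provides $u\in L^2(\O)$ with $\ell(u)=m(f)$ and $(g,u)_{L^2(\O)}\le m(g)$ for all $g$. It remains to check that $[u]_\delta\le1$. Given an antisymmetric $\q$ with $\|\q\|_{1,2}\le1$, the function $\p=-|\q|\sgn\G u$ belongs to $L^{1,2}_a$. By~\eqref{eq:trunc},
\[
\langle|T_k\p|,|\G u|\rangle=(\D T_k\p,u)_{L^2(\O)}\le m(\D T_k\p)\le\|T_k\p\|_{1,2}\le1 .
\]
Monotone convergence gives $\langle|\q|,|\G u|\rangle\le1$.
\end{proof}

\subsection{Passing from~\eqref{eq:design} to~\eqref{eq:bp}}

Recall that $\q_k\to\q$ \emph{in the biting sense} if there are sets $E_1\supset E_2\supset\cdots$ with $|E_j|\to0$ such that $\q_k\rightharpoonup\q$ weakly in $L^1(\Od\setminus E_j;L^2(\Od))$ for each $j$. Weak convergence in $L^{1,2}$ is the case $E_j=\emptyset$. The next statement therefore contains~\cite[Theorems~4.3 and~4.8]{EB}.

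\begin{theorem}\label{thm:material}
We have $\lim_{\gamma\searrow0}\hat p^*_{\delta,\gamma}=[p^*_{\delta,a}]^2/(2|\Od|)$. Let $\gamma_k\searrow0$, and let $\q_k$ solve~\eqref{eq:design} for $\gamma=\gamma_k$. Then a subsequence of $\q_k$ converges weakly in $L^{1,2}$, and hence in the biting sense. Every limit point, in either sense, solves~\eqref{eq:bp}. In particular, the infimum in~\eqref{eq:bp} is attained.
\end{theorem}
\begin{proof}
Every $\q\in L^2(\Od\times\Od)$ satisfies
\begin{equation}\label{eq:sandwich}
\frac{\|\q\|_{1,2}^2}{2|\Od|}\le i^\gamma_\delta(\q)\le\frac{\|\q\|_{1,2}^2}{2|\Od|}+\frac{\gamma}{2\overline\kappa}\|\q\|_2^2 .
\end{equation}
The lower bound is the Cauchy--Schwarz inequality. For the upper bound, when $\q\ne0$, take $\kappa=\min\{|\Od|\,|\q|_2/\|\q\|_{1,2},\ \overline\kappa/\gamma\}$. Solutions of~\eqref{eq:design} exist by the direct method in $L^2$. Indeed, $i^\gamma_\delta$ is convex because $(\kappa,t)\mapsto t^2/\kappa$ is, it is then continuous by~\eqref{eq:sandwich}, and $i^\gamma_\delta(\q)\ge\gamma\|\q\|_2^2/(2\overline\kappa)$.

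Let $\gamma\searrow0$ in~\eqref{eq:sandwich} for a fixed $\q\in\Qa(f)$, and then take the infimum over $\q$. By Proposition~\ref{prop:duality} this gives $\limsup_{\gamma\searrow0}2|\Od|\,\hat p^*_{\delta,\gamma}\le[p^*_{\delta,a}]^2$. On the other hand,
\[
[p^*_{\delta,a}]^2\le\|\q_k\|_{1,2}^2\le2|\Od|\,\hat p^*_{\delta,\gamma_k}.
\]
This proves the first claim, and shows that $\|\q_k\|_{1,2}\to p^*_{\delta,a}$.

Take a subsequence and a limit $\q$ from Proposition~\ref{prop:compact}. Points~1 and~2 give $\|\q\|_{1,2}\le p^*_{\delta,a}$ and $\q\in\Wa(f)$, so $\|\q\|_{1,2}=p^*_{\delta,a}$ by Proposition~\ref{prop:duality}. By point~3 the subsequence converges weakly in $L^{1,2}$. Since $\Qxa(f)$ is closed and convex, it contains $\q$, and $\q$ solves~\eqref{eq:bp}.

Finally, suppose that some subsequence has a biting limit $\p$. A further subsequence converges weakly to a solution $\q$. Then $\p=\q$ on $(\Od\setminus E_j)\times\Od$ for every $j$, and hence almost everywhere.
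\end{proof}

\section{Analysis of the vanishing horizon limit}\label{sec:horizon}

Each of the two inequalities required for $\Gamma$-convergence follows from~\eqref{eq:moment} and Taylor's formula. For the lower one we test against smooth vector fields, as is done for nonlocal gradients in~\cite{MS}. The test flux is the antisymmetric part of the one given by the adjoint of the flux recovery operator of~\cite{EBK,EB}.

\begin{proposition}\label{prop:liminf}
Let $\delta_k\to0$, $u_k\in K_{\delta_k,a}$, and $u_k\rightharpoonup u$ weakly in $L^2(\O)$. Then $u\in K_0$.
\end{proposition}
\begin{proof}
Fix $\psi\in C_c^\infty(\Rn;\Rn)$, write $\delta=\delta_k$ and $z=x-x'$, and consider the antisymmetric flux
\[
\q(x,x')=\tfrac12[\psi(x)+\psi(x')]\cdot z\;\Wd(z).
\]
It differs from $\psi(x)\cdot z\,\Wd(z)$ by at most $C\delta|z|\Wd(z)$, and both vanish for $x$ outside a fixed bounded set. Hence $\|\q\|_{1,2}\le\|\psi\|_1+O(\delta)$ by~\eqref{eq:moment}. Since $[u_k]_\delta\le1$, the product $\q\,\G u_k$ is integrable, and
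\[
|\langle\q,\G u_k\rangle|\le\|\psi\|_1+O(\delta).
\]
We integrate first in $x$ with $z$ fixed, and shift the variable in the term containing $u_k(x-z)$:
\[
\langle\q,\G u_k\rangle=\int\Wd^2(z)\int u_k(x)\,\frac{\psi(x-z)-\psi(x+z)}2\cdot z\dd x\dd z
=-\int u_k\Div\psi\dd x+O(\delta)\|u_k\|_1 .
\]
In the last step we used~\eqref{eq:moment} and the fact that the factor multiplying $u_k(x)$ is $-z\cdot\nabla\psi(x)z+O(|z|^3)$, uniformly in $x$. The norms $\|u_k\|_1$ are bounded, so in the limit
\[
\Big|\int_{\Rn}u\Div\psi\dd x\Big|\le\|\psi\|_1\qquad\forall\psi\in C_c^\infty(\Rn;\Rn).
\]
Thus $\|\nabla u\|_{L^\infty(\Rn)}\le1$. The $1$-Lipschitz representative of $u$ vanishes on $\Rn\setminus\cl\O$, and hence on the closure $\Rn\setminus\O$ of this set.
\end{proof}

\begin{proposition}\label{prop:limsup}
For every $u\in K_0$ and $\delta>0$ there is $v_\delta\in C_c^\infty(\O)\cap K_0\cap K_\delta$ with $\|u-v_\delta\|_\infty\le C\sqrt\delta$, where $C$ depends only on $n$ and $\diam\O$.
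\end{proposition}
\begin{proof}
Let $\epsilon=\sqrt\delta$. The function $\sgn(u)(|u|-2\epsilon)^+$ is $1$-Lipschitz and vanishes within distance $2\epsilon$ of $\Rn\setminus\O$. Its mollification $v$ with radius $\epsilon$ lies in $C_c^\infty(\O)$ and satisfies
\[
|v-u|\le3\epsilon,\qquad|v|\le\diam\O,\qquad|\nabla v|\le1,\qquad|\nabla^2v|\le C_n/\epsilon .
\]
For $|z|<\delta=\epsilon^2$ we get $|v(x)-v(x-z)-\nabla v(x)\cdot z|\le C_n\epsilon|z|$. Hence $\|\G v\|_{\infty,2}\le1+\sqrt n\,C_n\epsilon$ by~\eqref{eq:moment}, and we may take $v_\delta=v/(1+\sqrt n\,C_n\epsilon)$.
\end{proof}

The assertion about $K_\delta$ in point~1 below is~\cite[Theorem~5.3]{EB}.

\begin{theorem}\label{thm:horizon}
The following hold as $\delta\searrow0$.
\begin{enumerate}
\item Both $\ind_{K_\delta}-\ell$ and $\ind_{K_{\delta,a}}-\ell$ $\Gamma$-converge in $L^2(\O)$ to $\ind_{K_0}-\ell$. The $\liminf$-inequality holds even along weakly convergent sequences.
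\item The optimal values $d^*_\delta$, $p^*_\delta$ and $p^*_{\delta,a}$ all converge to $\ploc=\sup_{K_0}\ell$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. The functional $\ell$ is weakly continuous, and $K_\delta\subset K_{\delta,a}$. So for both families Proposition~\ref{prop:liminf} is the $\liminf$-inequality, and Proposition~\ref{prop:limsup} supplies the recovery sequences.

2. For $u\in K_0$ and $v_\delta$ as in Proposition~\ref{prop:limsup}, equation~\eqref{eq:weak} and Proposition~\ref{prop:duality} give
\[
\ell(v_\delta)\le\min\{d^*_\delta,p^*_\delta\}\le\max\{d^*_\delta,p^*_\delta\}\le p^*_{\delta,a}=\ell(u_\delta)
\]
for some $u_\delta\in K_{\delta,a}$. The $u_\delta$ stay bounded in $L^2(\O)$ by Proposition~\ref{prop:poincare}, and their weak limit points lie in $K_0$ by Proposition~\ref{prop:liminf}. Since $\ell(v_\delta)\to\ell(u)$, the three values tend to $\sup_{K_0}\ell$.

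The identification of this number with $\ploc$ is classical. The measures admissible in~\eqref{eq:loc} are exactly the continuous extensions to $C(\cl\O;\Rn)$ of the functional $\nabla v\mapsto-\ell(v)$, $v\in C^1_0(\cl\O)$. By the Hahn--Banach theorem, $\ploc$ is the supremum of $\ell$ over $\{v\in C^1_0(\cl\O)\mid|\nabla v|\le1\}$. This is a subset of $K_0$, and it is uniformly dense there by Proposition~\ref{prop:limsup}.
\end{proof}

\begin{remark}
We have not needed the strong compactness that accompanies the $\Gamma$-limit in~\cite[Proposition~5.2]{EB}. It follows from~\cite[Theorem~1.2]{P}, and also from the following standard Fourier argument.

Let $h(t)$ be the mean of $|1-e^{its_1}|^2$ over $s\in\mathbb S^{n-1}$. This function is continuous and positive for $t>0$, behaves like $t^2/n$ at zero, and tends to $2$ at infinity by the Riemann--Lebesgue lemma, because $n\ge2$. Hence $h(t)\ge c\min\{t^2,1\}$ with $c>0$, and Plancherel's theorem gives
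\[
\|\G u\|_2^2=\int|\hat u(\xi)|^2\int h(|\xi||z|)\,\Wd^2(z)\dd z\dd\xi\ge cn\int|\hat u(\xi)|^2\min\{|\xi|^2,\delta^{-2}\}\dd\xi .
\]
Now let $\delta_k\to0$ and $u_k\in K_{\delta_k,a}$. By Proposition~\ref{prop:poincare}, a subsequence converges weakly in $L^2(\O)$ to some $u$, and $\int_{|\xi|>R}|\hat u_k|^2\le CR^{-2}$ once $\delta_k\le1/R$. Since $\O$ is bounded, $\hat u_k\to\hat u$ pointwise and boundedly along this subsequence, and so in $L^2(B(0,R))$ for every $R$. The subsequence therefore converges strongly in $L^2(\O)$. In particular, as $\delta\searrow0$ the optimal temperatures of either nonlocal problem accumulate strongly at maximizers of $\ell$ over $K_0$.
\end{remark}

\end{document}
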